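\documentclass[11pt, letterpaper, reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}

\title[Shannon capacity of odd cycles]
{Shannon capacity of odd cycles:\\ reduction to longer cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that zero-error codes for an odd cycle can be built from codes for a longer cycle.
If $n=2^ak+1$, then the Shannon capacities satisfy
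$\Theta(C_n)^{a+1}\ge n^{a-1}\Theta(C_{nk})$.
This gives $\Theta(C_{13})>6.3158$, and a companion construction gives
$\Theta(C_{21})>10.3479$ and $\Theta(C_{23})>11.3334$.
The previous records, found with computer assistance, were
$6.3024\ldots$, $10.3424\ldots$ and $11.3282\ldots$.
It also follows that the classical optimal codes in $C_n^a$ can attain the capacity only when $k=1$.
The proofs apply the floor function to cyclic subgroups of a torus that nearly avoid an open rectangle,
and they can be checked by hand.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\em strong product} $G\boxtimes G'$ of two graphs has vertex set $V(G)\times V(G')$.
Two distinct pairs are adjacent in it if their entries are equal or adjacent in both coordinates.
We write $G^d$ for the strong product of $d$ copies of $G$, and $\alpha(G)$ for the largest size
of an independent set in $G$. The {\em Shannon capacity} of $G$ is
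\[
\Theta(G):=\sup_{d\ge1}\alpha(G^d)^{1/d}.
\]
If the edges of $G$ join the symbols that a noisy channel can confuse, then an independent set in $G^d$
is a zero-error code of length $d$, and $\log\Theta(G)$ is the supremum of the rates of such codes
(Shannon \cite{Sha56}).

A basic problem in the subject is to find the capacity of the cycle $C_n$.
It equals $n/2$ for even $n$. For odd $n$, Lov\'asz \cite{Lov79} proved in 1979 that
\[
\Theta(C_n)\le\vartheta(C_n)=\frac{n\cos(\pi/n)}{1+\cos(\pi/n)},
\]
which gives $\Theta(C_5)=\sqrt5$. No value is known for odd $n\ge7$.
Bohman \cite{Boh03} showed that $n/2-\Theta(C_n)\to0$.
Lower bounds coming from subgroups of a torus were given by Polak and Schrijver \cite{PS19},
by de Boer, Buys and Zuiddam \cite{BBZ24}, and by Buys, Polak and Zuiddam \cite{BPZ25}.
In 2026 Itty, Rosin, Carstensen and Reichman \cite{IRCR26} improved the bounds for four short cycles
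by computer search. Buys, Polak and Zuiddam \cite{BPZ26} then obtained new records for
$n=7,11,13,15,19,21,23$ by iterating a product construction of Gao.

Much of this work goes back to a 1971 paper of Baumert, McEliece, Rodemich, Rumsey, Stanley and Taylor
\cite{BMR71}, which contains the following exact result.

\setcounter{thm}{-1}
\begin{thm}[Classical Cube Packings]\label{thm:classical}
Let $n=2^ak+1$ with integers $a,k\ge1$. Then $\alpha(C_n^a)=n^{a-1}k$. In particular
\begin{equation}\label{eq:classical}
\Theta(C_n)\ \ge\ \alpha(C_n^a)^{1/a}=\frac n2\Big(1-\frac1n\Big)^{1/a}.
\end{equation}
\end{thm}

\noindent The bound \eqref{eq:classical} improves as $a$ grows, but $a$ is limited by the power of $2$
that divides $n-1$. If $k$ is odd, then the same formula in dimension $a+1$ would call for $n^ak/2$
codewords, which is not an integer.

In this paper we show how to use the extra dimension nevertheless. We find twice this number of words
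in $C_n^{a+1}$, arranged so that the graph they induce maps onto the longer cycle $C_{nk}$.
The task of selecting about half of them becomes the coding problem for $C_{nk}$, where the relative
loss is much smaller.

\subsection{Reduction theorems}

Our main result is the following inequality between the capacities of two different cycles.

\begin{thm}[Reduction to a Longer Cycle]\label{thm:longer}
Let $n=2^ak+1$ with integers $a,k\ge1$. Then for every $m\ge1$,
\begin{equation}\label{eq:longer-finite}
\alpha\big(C_n^{(a+1)m}\big)\ \ge\ n^{(a-1)m}\,\alpha\big(C_{nk}^m\big).
\end{equation}
Consequently
\begin{equation}\label{eq:longer}
\Theta(C_n)^{a+1}\ \ge\ n^{a-1}\,\Theta(C_{nk}).
\end{equation}
\end{thm}

A second construction from the same family of torus subgroups works in dimension $2a$.

\begin{thm}[Reduction to Two Coordinates]\label{thm:paired}
Let $n=2^ak+1$ with integers $a,k\ge1$. Then
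\[
\alpha\big(C_n^{2a}\big)\ \ge\ n^{2a-2}\big(k^2+\floor{k/2^a}\big).
\]
\end{thm}

\noindent Theorem \ref{thm:paired} combines two known constructions, recalled in
Lemma \ref{lem:binary} and Proposition \ref{prop:orbits}(b).
Its consequences for Shannon capacity seem to have gone unnoticed.

\subsection{New bounds for short cycles}

The two theorems improve three of the seven records in \cite{BPZ26}.

\begin{thm}[Capacity Bounds]\label{thm:numbers}
The following inequalities hold.
\begin{enumerate}
\item[(a)] If $n=3\cdot2^a+1$ with $a\ge1$, then
\[
\Theta(C_n)^{a+1}\ \ge\ 3n^a\,(2^{a+3}+1)^{-1/(a+3)}.
\]
In particular $\Theta(C_{13})\ge(507^5/33)^{1/15}>6.3158$ and $\Theta(C_{25})>12.3650$.
\item[(b)] We have $\Theta(C_{21})\ge11466^{1/4}>10.3479$ and $\Theta(C_{23})>11.3334$.
\end{enumerate}
\end{thm}

Table \ref{tab:bounds} compares these with the earlier bounds known to us.

\begin{table}[h]
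\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$n$ & \cite{BMR71} & \cite{IRCR26} & \cite{BPZ26} & Theorem \ref{thm:numbers} & $\vartheta(C_n)$\\
\hline
$13$ & $6.2743$  & $6.3001$ & $6.3024$  & $\mathbf{6.3158}$  & $6.4041$\\
$21$ & $10.3422$ &          & $10.3424$ & $\mathbf{10.3479}$ & $10.4410$\\
$23$ & $11.3278$ &          & $11.3282$ & $\mathbf{11.3334}$ & $11.4461$\\
$25$ & $12.3310$ &          &           & $\mathbf{12.3650}$ & $12.4505$
\end{tabular}
\end{center}
\medskip
\caption{Lower bounds for $\Theta(C_n)$, and the Lov\'asz upper bound. All entries are truncated.}
\label{tab:bounds}
\end{table}

These results do not determine $\Theta(C_n)$ for any odd $n\ge7$, and they give no improvement
for $n=7,9,11,15,17,19$.

\subsection{The classical packings and capacity}

The bound \eqref{eq:classical} is an equality for the pentagon, where $a=2$ and $k=1$.
Theorem \ref{thm:longer} shows that equality requires $k=1$.

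\begin{thm}[Strict Improvement Property]\label{thm:strict}
Let $n=2^ak+1$ with $a\ge1$ and $k\ge2$, and set $n'=(n-1)(k-1)+1$. Then
\[
\Theta(C_n)\ \ge\ \frac n2\Big(1-\frac1n\Big)^{1/(a+1)}\Big(1-\frac1{n'}\Big)^{1/(a+1)^2}
\ >\ \alpha(C_n^a)^{1/a}.
\]
\end{thm}

\noindent When $k$ is even or $k>a$, the inequality $\Theta(C_n)>\alpha(C_n^a)^{1/a}$ can already be
deduced from the constructions in \cite{BMR71}. The remaining cases are those with $k$ odd and
$3\le k\le a$, the first of which is $n=25$.

\section{Main results: half-integral packings}
\label{sec:main}

This section describes the geometric object behind Theorem \ref{thm:longer} and states that it is
extremal. We then compare it with the known codes for $C_{13}$ and outline the proofs.

\subsection{Geometric description}

Attach to each $x\in\ZZ_n^d$ the cube $x+\{0,1\}^d$. Two distinct vertices of $C_n^d$ are adjacent
exactly when their cubes meet, so an independent set is a packing of cubes, as observed in \cite{BMR71}.
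For odd $n$, a packing leaves at least one point uncovered on each line parallel to a coordinate axis.
Therefore
\begin{equation}\label{eq:volume}
\alpha(C_n^d)\le\frac{n^{d-1}(n-1)}{2^d}.
\end{equation}

A triangle-free induced subgraph of $C_n^d$ covers each point at most twice, so it is a
{\em half-integral packing}: each of its cubes may be given weight $\frac12$.
It splits into two ordinary packings if it has no odd cycles. The next result says that excluding
the odd cycles of length at most $n$ already forces the analogue of \eqref{eq:volume}, and that this
analogue is sharp one dimension beyond the range of Theorem \ref{thm:classical}.

\begin{thm}[Extremal Half-Integral Packings]\label{thm:half}
Let $n\ge3$ be odd and let $d\ge2$.
\begin{enumerate}
\item[(a)] If $n=2^{d-1}k+1$, then $C_n^d$ has an induced subgraph $H$ with
$n^{d-1}(n-1)/2^{d-1}$ vertices and a homomorphism $H\to C_{nk}$ whose fibers all have $n^{d-2}$ elements.
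\item[(b)] An induced subgraph of $C_n^d$ with no odd cycle of length at most $n$ has at most
$n^{d-1}(n-1)/2^{d-1}$ vertices.
\end{enumerate}
\end{thm}

\noindent If $k\ge2$, then $C_{nk}$ has no closed walk of odd length at most $n$.
So in that case the graph in (a) attains the bound in (b).

\subsection{Relation to known codes for the $13$-cycle}

For $n=13$ and $d=3$, the graph $H$ consists of the $507$ triples $(w,x,y)$ for which
\begin{equation}\label{eq:thirteen}
w\equiv t,\qquad x+2y\equiv\floor{t/3}\pmod{13}
\end{equation}
holds for some $t\in\ZZ_{39}$. The homomorphism sends the triple to $t$, and
\eqref{eq:longer-finite} reads
\[
\alpha(C_{13}^{3m})\ge13^m\,\alpha(C_{39}^m).
\]

For $m=1$ the right side is $13\cdot19=247$. This is the bound of \cite{BMR71}, which Bohman, Holzman and
Natarajan \cite{BHN13} proved to be the exact value of $\alpha(C_{13}^3)$.
For $m=2$ it is $13^2\cdot370=62530$, since $\alpha(C_{39}^2)=370$ by a formula of Hales \cite{Hal73}.
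This is the size of the code of Itty et al.\ \cite{IRCR26}. They obtained their code as the preimage,
under a linear map $\ZZ_{13}^6\to\ZZ_{13}^4$, of a set of $370$ points found by randomized search.
Thus both known numbers are initial terms of one sequence. Our bound for $\Theta(C_{13})$ comes
from the term $m=5$.

\subsection{Outline of proofs}

In Section \ref{sec:hom} we recall how codes are pulled back along graph homomorphisms. We use one such
map to compress $a$ coordinates of $C_n$ into a single coordinate of a circular graph.

In Section \ref{sec:torus} we give a criterion for a cyclic subgroup of a two-dimensional torus to have
few points in an open rectangle. Rounding these subgroups produces an independent set and a long
induced cycle in products of two circular graphs.

In Section \ref{sec:construction} we combine these steps to prove Theorem \ref{thm:half}(a) and the two
reduction theorems. Section \ref{sec:upper} proves Theorem \ref{thm:half}(b), and
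Section \ref{sec:consequences} deduces Theorems \ref{thm:numbers} and \ref{thm:strict}.

\subsection{Notation}

(1) We write $\ZZ_n=\ZZ/n\ZZ$. For $u$ in $\RR$, $\RR/n\ZZ$ or $\ZZ_n$, we let $\|u\|$ denote the
distance from $u$ to $n\ZZ$.

(2) For an integer $b\ge2$, the {\em circular graph} $E(n,b)$ has vertex set $\ZZ_n$, with $u$ adjacent
to $v$ when $0<\|u-v\|<b$. Thus $C_n=E(n,2)$.

(3) A {\em homomorphism} of graphs is a map on vertices that sends adjacent vertices to adjacent
(hence distinct) vertices.

\section{Homomorphisms and pullback of codes}
\label{sec:hom}

The facts in this section are known. We include their short proofs.

\subsection{Homomorphism basics}

\begin{lem}[Pullback of Codes]\label{lem:pullback}
If $\varphi_i:H_i\to K_i$ are homomorphisms for $1\le i\le m$, then so is their product
\[
\varphi:H_1\boxtimes\cdots\boxtimes H_m\to K_1\boxtimes\cdots\boxtimes K_m.
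\]
The preimage under $\varphi$ of an independent set is independent.
\end{lem}

\begin{proof}
Two tuples are adjacent if and only if they are equal or adjacent in every coordinate, and adjacent in at
least one. Both properties are preserved by $\varphi$. An edge inside the preimage of a set therefore
maps to an edge inside that set.
\end{proof}

\subsection{Folding odd cycles}

The next inequality is a form of the expansion process in \cite{BMR71}. We prove it by the averaging
argument of Albertson and Collins \cite{AC85}.

\begin{lem}[Folding Inequality]\label{lem:fold}
If $N\ge n\ge3$ are odd, then $\alpha(C_N^m)\ge(N/n)^m\alpha(C_n^m)$ for all $m\ge1$. Hence
$\Theta(C_N)/N\ge\Theta(C_n)/n$.
\end{lem}

\begin{proof}
The map that fixes $0,\ldots,n-1$ and sends $n\mapsto n-2$ and $n+1\mapsto n-1$ is a homomorphism
$C_{n+2}\to C_n$. By composition there is a homomorphism $C_N\to C_n$. Let $\varphi:C_N^m\to C_n^m$ be
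its $m$-fold product, and let $I$ be a largest independent set in $C_n^m$.

For each $z\in\ZZ_n^m$ the set $\varphi^{-1}(I+z)$ is independent, by Lemma \ref{lem:pullback}.
Every vertex of $C_N^m$ belongs to this set for exactly $|I|$ values of $z$. So for some $z$ the set has
at least $N^m|I|/n^m$ elements.
\end{proof}

\subsection{Binary sums}

For $a\ge1$ define
\[
\sigma:\ZZ_n^a\to\ZZ_n,\qquad \sigma(x_1,\ldots,x_a):=x_1+2x_2+\cdots+2^{a-1}x_a.
\]
This is a surjective map of groups, so each of its fibers has $n^{a-1}$ elements.

\begin{lem}[Binary Sum Homomorphism]\label{lem:binary}
If $n>2^a$, then $\sigma$ is a homomorphism from $C_n^a$ to $E(n,2^a)$.
\end{lem}

\begin{proof}
Adjacent vertices of $C_n^a$ differ by a nonzero vector $\epsilon\in\{-1,0,1\}^a$.
The integer $s=\sum_i2^{i-1}\epsilon_i$ is nonzero, because its last nonzero term exceeds the sum of the
earlier terms in absolute value. Also $|s|<2^a<n$. Hence $0<\|s\|<2^a$.
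\end{proof}

\begin{rmk}
If $n=2^ak+1$, then $\{2^aj:0\le j<k\}$ is independent in $E(n,2^a)$. Its preimage under $\sigma$ has
$n^{a-1}k$ elements. Together with \eqref{eq:volume}, this recovers Theorem \ref{thm:classical}.
\end{rmk}

\section{Rounded torus subgroups}
\label{sec:torus}

We now work in the torus $\TT=(\RR/n\ZZ)^2$, and return to $\ZZ_n^2$ by the rounding map
\[
R(u,v):=(\floor u,\floor v).
\]
Codes were obtained by rounding cyclic subgroups in \cite{PS19} and \cite{BBZ24}. The difference here is
that we allow the generator of the subgroup to be confusable with $0$, so that rounding produces a cycle.

\subsection{Rounding preserves separation}

\begin{lem}\label{lem:round}
Let $b$ be an integer and let $u,u'\in\RR/n\ZZ$. If $\|u-u'\|\ge b$, then $\|\floor u-\floor{u'}\|\ge b$.
\end{lem}

\begin{proof}
Choose real representatives. The numbers $\floor u-\floor{u'}$ and $u-u'$ differ by less than $1$.
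So $\|\floor u-\floor{u'}\|$ is an integer greater than $b-1$.
\end{proof}

\begin{defi}
For integers $c,b\ge2$, the {\em confusion rectangle} is the open set
\[
Q_{c,b}:=\{(u,v)\in\TT:\ \|u\|<c,\ \|v\|<b\}.
\]
\end{defi}

By Lemma \ref{lem:round}, if $p,p'\in\TT$ and $p-p'\notin Q_{c,b}$, then $R(p)$ and $R(p')$ are distinct
and nonadjacent in $E(n,c)\boxtimes E(n,b)$.

\subsection{Torus subgroup criterion}

For positive integers $k$ and $M$, put
\[
\gamma_{k,M}:=\Big(\frac{nk}{M},\ \frac nM\Big)\in\TT.
\]
This point generates a cyclic subgroup of order $M$.

\begin{prop}[Rectangle Avoidance Criterion]\label{prop:criterion}
Suppose that positive integers $g$ and $\ell$ satisfy
\begin{equation}\label{eq:criterion}
g\,\frac{nk}{M}\ge c,\qquad (\ell-1)\,\frac{nk}{M}\le n-c,\qquad \ell\,\frac nM\ge b.
\end{equation}
Then $h\gamma_{k,M}\notin Q_{c,b}$ for every integer $h$ with $g\le h\le M-g$.
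\end{prop}

\begin{proof}
The rectangle is symmetric about $0$, so we may replace $h$ by $M-h$ and assume $g\le h\le M/2$.
If $h\le\ell-1$, then the first two inequalities give $c\le hnk/M\le n-c$, so $\|hnk/M\|\ge c$.
If $h\ge\ell$, then the third gives $b\le hn/M\le n/2$, so $\|hn/M\|\ge b$.
\end{proof}

\subsection{Two families of subgroups}

We apply the criterion with $g=2$ and with $g=1$.

\begin{prop}[Rounded Orbits]\label{prop:orbits}
Let $n=bk+1$ with integers $b\ge2$ and $k\ge1$.
\begin{enumerate}
\item[(a)] The points
\[
p_t:=\big(t,\ \floor{t/k}\big)\in\ZZ_n^2,\qquad t\in\ZZ_{nk},
\]
are distinct, and in this cyclic order they form an induced cycle in $C_n\boxtimes E(n,b)$.
\item[(b)] The graph $E(n,b)\boxtimes E(n,b)$ has an independent set of size $k^2+\floor{k/b}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Take $M=nk$. Then $\gamma_{k,M}=(1,1/k)$ and $p_t=R(t\gamma_{k,M})$.
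With $c=2$, $g=2$ and $\ell=n-1=bk$, the three conditions \eqref{eq:criterion} all hold with equality.
Hence $p_s$ and $p_t$ are distinct and nonadjacent whenever $s-t\not\equiv0,\pm1\pmod{nk}$.
The first coordinates of $p_t$ and $p_{t+1}$ differ by $1$, and their second coordinates differ by $0$
or $1$. So these two points are distinct and adjacent.

(b) Take $M=\floor{nk/b}=k^2+\floor{k/b}$, with $c=b$, $g=1$ and $\ell=k$.
The first and third conditions in \eqref{eq:criterion} both say that $nk/M\ge b$, which is true.
Since $M\ge k^2$, we also have
\[
(k-1)\frac{nk}{M}=n\,\frac{k^2}{M}-\frac{nk}{M}\le n-b.
\]
Thus the subgroup generated by $\gamma_{k,M}$ meets $Q_{b,b}$ only in $0$, and its image under $R$ is an
independent set of size $M$.
\end{proof}

Part (b) is a case of the two-factor formula of Hales \cite{Hal73} and of Badalyan and Markosyan
\cite{BM13}; a proof of that formula by orbits appears in \cite{BBZ24}.
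Figure \ref{fig:cycle} shows the cycle of part (a) for $n=13$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.5]
  \draw[gray!50] (0,0) grid (13,13);
  \foreach \t in {0,...,38}{
    \pgfmathtruncatemacro{\xx}{mod(\t,13)}
    \pgfmathtruncatemacro{\yy}{(\t+0.5)/3}
    \fill[blue!20] (\xx,\yy) rectangle ++(1,1);
    \node at (\xx+0.5,\yy+0.5) {\scriptsize \t};
  }
  \draw (0,0) rectangle (13,13);
  \node[below] at (6.5,0) {$t \bmod 13$};
  \node[left] at (0,6.5) {$\floor{t/3}$};
\end{tikzpicture}
\end{center}
\caption{An induced $39$-cycle in $C_{13}\boxtimes E(13,4)$. Two cells are adjacent when they are
at most one column and at most three rows apart, cyclically.}
\label{fig:cycle}
\end{figure}

\section{Half-integral packings: construction}
\label{sec:construction}

Throughout this section $n=2^ak+1$ and $b=2^a$.

\subsection{Proof of Theorem \ref{thm:half}(a)}

Let $d=a+1$. By Lemmas \ref{lem:pullback} and \ref{lem:binary}, the map
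\[
\pi:\ C_n^{a+1}=C_n\boxtimes C_n^a\ \longrightarrow\ C_n\boxtimes E(n,b),
\qquad \pi(w,x):=(w,\sigma(x)),
\]
is a homomorphism. Each of its fibers has $n^{a-1}$ elements.
By Proposition \ref{prop:orbits}(a), the set $P=\{p_t:t\in\ZZ_{nk}\}$ induces a copy of $C_{nk}$ in the
target. Let $H$ be the subgraph of $C_n^{a+1}$ induced by $\pi^{-1}(P)$.
Then $\pi$ restricts to a homomorphism $\varphi:H\to C_{nk}$ whose fibers have $n^{a-1}=n^{d-2}$
elements. The number of vertices of $H$ is
\[
nk\cdot n^{a-1}=\frac{n^{d-1}(n-1)}{2^{d-1}},
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:longer}}

Let $\varphi:H\to C_{nk}$ be as above, and let $I$ be a largest independent set in $C_{nk}^m$.
By Lemma \ref{lem:pullback}, the preimage of $I$ under the $m$-fold product of $\varphi$ is independent
in $H^m$. It has $n^{(a-1)m}|I|$ elements.
Since $H$ is an induced subgraph of $C_n^{a+1}$, the graph $H^m$ is an induced subgraph of
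$C_n^{(a+1)m}$. So the preimage is independent there as well, which proves \eqref{eq:longer-finite}.

It follows that $\Theta(C_n)^{a+1}\ge n^{a-1}\alpha(C_{nk}^m)^{1/m}$ for every $m$.
Taking the supremum over $m$ gives \eqref{eq:longer}. \qed

\subsection{Proof of Theorem \ref{thm:paired}}

By Lemmas \ref{lem:pullback} and \ref{lem:binary}, the map $(x,x')\mapsto(\sigma(x),\sigma(x'))$ is a
homomorphism from $C_n^{2a}$ to $E(n,b)\boxtimes E(n,b)$. Each of its fibers has $n^{2a-2}$ elements.
The preimage of the set in Proposition \ref{prop:orbits}(b) is therefore an independent set of size
$n^{2a-2}(k^2+\floor{k/2^a})$. \qed

\section{Half-integral packings: upper bound}
\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:half}(b)]
Let $H$ be an induced subgraph of $C_n^d$ with no odd cycle of length at most $n$.
For $y\in\ZZ_n^{d-1}$, let $H_y$ be the set of vertices $(w,x)$ of $H$ with $w\in\ZZ_n$ and
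$x\in y+\{0,1\}^{d-1}$. We claim that $|H_y|\le n-1$.

Let $m_w$ be the number of vertices in $H_y$ with first coordinate $w$. The vertices of $H_y$ with first
coordinate $w$ or $w+1$ are pairwise adjacent. Since $H$ has no triangle,
\[
m_w+m_{w+1}\le2\quad\text{for all }w\in\ZZ_n.
\]
Summing over $w$ gives $|H_y|\le n$. If $|H_y|=n$, then all these inequalities are equalities, so
$m_{w+2}=m_w$ for all $w$. As $n$ is odd, this forces $m_w=1$ for all $w$. Then $H_y$ spans a cycle of
length $n$, contrary to the hypothesis. This proves the claim.

Each vertex of $H$ lies in $H_y$ for exactly $2^{d-1}$ values of $y$. Hence
$2^{d-1}|V(H)|\le n^{d-1}(n-1)$.
\end{proof}

\section{Proofs of the capacity bounds}
\label{sec:consequences}

\subsection{Short cycles: proof of Theorem \ref{thm:numbers}}

(a) Let $n=3\cdot2^a+1$ and $q=2^{a+3}+1$. Theorem \ref{thm:classical} gives
$\Theta(C_q)/q\ge q^{-1/(a+3)}$. The number $3n=9\cdot2^a+3$ is odd and exceeds $q$, so
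Lemma \ref{lem:fold} gives $\Theta(C_{3n})\ge3n\,q^{-1/(a+3)}$.
Now Theorem \ref{thm:longer} with $k=3$ yields
\[
\Theta(C_n)^{a+1}\ge3n^a\,q^{-1/(a+3)}.
\]
For $a=2$ we use $2.0124^5>33$ to get
\[
\Theta(C_{13})^3\ge\frac{507}{33^{1/5}}>\frac{507}{2.0124}>251.937>6.3158^3.
\]
For $a=3$ we use $2.0052^6>65$ to get
\[
\Theta(C_{25})^4\ge\frac{46875}{65^{1/6}}>\frac{46875}{2.0052}>23376.7>12.365^4.
\]

(b) Theorem \ref{thm:paired} with $a=2$ and $k=5$ gives
\[
\alpha(C_{21}^4)\ge21^2\cdot26=11466>10.3479^4.
\]
By Lemma \ref{lem:fold}, $\Theta(C_{23})\ge\frac{23}{21}\Theta(C_{21})>11.3334$. \qed

\begin{rmk}
The code for $C_{13}$ has length $15$ and can be written down directly. Fix a homomorphism
$f:C_{39}\to C_{33}$ and a residue $z\in\ZZ_{33}$. Take all words made of five triples of the form
\eqref{eq:thirteen} whose parameters $t_1,\ldots,t_5$ satisfy
\[
f(t_1)+2f(t_2)+4f(t_3)+8f(t_4)+16f(t_5)\equiv z\pmod{33}.
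\]
These $33$ codes partition a set of $507^5$ words, so one of them has at least $507^5/33$ words.
\end{rmk}

\subsection{Strict improvement: proof of Theorem \ref{thm:strict}}

Put $\delta(N):=2\Theta(C_N)/N$. Since $2^ak=n-1$, inequality \eqref{eq:longer} can be written as
\begin{equation}\label{eq:delta}
\delta(n)^{a+1}\ge\Big(1-\frac1n\Big)\,\delta(nk).
\end{equation}
We claim that
\begin{equation}\label{eq:delta2}
\delta(nk)\ge\Big(1-\frac1{n'}\Big)^{1/(a+1)}.
\end{equation}
If $k$ is even, this holds because $\delta(nk)=1$. If $k$ is odd, then $nk\ge n'$ are both odd, so
$\delta(nk)\ge\delta(n')$ by Lemma \ref{lem:fold}. Since $n'=2^{a+1}\binom k2+1$, the claim then follows
from \eqref{eq:classical} with $a+1$ in place of $a$.

Substituting \eqref{eq:delta2} into \eqref{eq:delta} gives the first inequality of the theorem.
For the second, note that $n'\ge n$ and
\[
\frac1{a+1}+\frac1{(a+1)^2}=\frac{a+2}{(a+1)^2}<\frac1a.
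\]
Therefore the middle expression in the theorem exceeds
$\frac n2(1-\frac1n)^{1/a}=\alpha(C_n^a)^{1/a}$. \qed

\end{document}
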